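\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kf}{\mathbf{k}}
\newcommand{\KF}{\mathbb{K}}
\newcommand{\HF}{\mathbb{H}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\vring}{\mathcal{O}}
\newcommand{\videal}{\mathcal{M}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lt}{lt}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

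\title{Kaplansky's Hypothesis A and truncation closed embeddings of
algebraically maximal fields%
\footnote{2020 Mathematics Subject Classification: Primary: 12J10, 12J20,
13A18; Secondary: 12F20, 12L12. {\it Key words:} valued field, generalized
power series, truncation closed embedding, tame field, complement to
valuation ring.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the pairs $(\kf,G)$ for which every algebraically maximal
valued field of equal characteristic, with sections for its residue field
$\kf$ and its value group $G$, admits a truncation closed embedding in a
field of generalized power series. This happens if and only if $G$ is
cyclic or Kaplansky's Hypothesis~A holds. For every other pair we construct
a Henselian defectless field between $\kf(G)$ and $\kf((G))$, dense in the
latter, which has no truncation closed embedding for any choice of sections
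and factor set. This answers a question of Fornasiero, Kuhlmann and
Kuhlmann. We also show that a tame field violating Hypothesis~A has at most
one truncation $\kf$-algebra complement, and that there are tame subfields
of $\Fp((\Rat))$ whose valuation ring has no multiplicatively closed
complement at all.
\end{abstract}

\section{Introduction}
To construct integer parts, Mourgues and Ressayre \cite{MR} embedded every
real closed field in a field of generalized power series in such a way that
the image contains all initial segments of its elements. Such embeddings are
called {\bf truncation closed} (see Section~\ref{valf} for definitions).
Fornasiero \cite{F} obtained them for all Henselian fields of residue
characteristic~$0$. Fornasiero, F.-V.~Kuhlmann and S.~Kuhlmann \cite{FKK}
showed that, once sections for the residue field $\kf$ and the value group
$G$ of a valued field $\KF$ are fixed, the truncation closed embeddings of
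$\KF$ correspond bijectively to certain families of $\kf$-subspaces of
$\KF$, the {\bf towers of complements}. Another intrinsic description was
given recently by van den Dries \cite{D}.

\mn
A valued field is {\bf algebraically maximal} if it has no proper immediate
algebraic extension. The pair $(\kf,G)$ satisfies Kaplansky's {\bf
Hypothesis~A} if $\kf$ has characteristic $0$, or if $\kf$ has
characteristic $p>0$, $G$ is $p$-divisible, and $\kf$ has no finite
extension of degree divisible by~$p$. The existence theorem of \cite{FKK}
(Theorems 5.25 and 5.29 there; see also \cite{F}) states that under
Hypothesis~A, every algebraically maximal field of equal characteristic has
a truncation closed embedding compatible with given sections.

Hypothesis~A is also what Kaplansky \cite{Kap} uses to obtain an embedding
in a power series field in the first place. So one may hope that it becomes
superfluous when an embedding is given. Fields which embed in a power series
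field, but not with truncation closed image, were found in \cite{F} and
\cite{Ku1}. The introduction of \cite{FKK} ends with the question whether
such fields can be algebraically maximal. We show that they can, and we
find all residue fields and value groups for which they occur (cf.\
Theorem~\ref{main}):
\begin{quote}
{\it If\/ $G$ is cyclic or Hypothesis~A holds, then all algebraically
maximal fields with sections for $\kf$ and $G$ have truncation closed
embeddings compatible with the sections. In every other case, there is a
Henselian defectless field $\KF$ with $\kf(G)\subseteq\KF\subseteq\kf((G))$,
dense in $\kf((G))$, which has no truncation closed embedding, whatever
sections and factor set are chosen.}
\end{quote}
The first assertion is the theorem just quoted together with an easy
observation on cyclic groups. The second is the main result of this paper.
No restriction is placed on the rank of $G$, on the degree of imperfection
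of $\kf$, or on their cardinalities.

\mn
{\it Throughout, every valued field has the same characteristic as its
residue field, and the trivial group counts as cyclic.}

\mn
There are two different obstructions. The first applies when $\kf$ is
perfect and $G$ is $p$-divisible, in which case the algebraically maximal
fields are the {\bf tame} fields of \cite{Ku2}. In Section~\ref{unique} we
prove that if Hypothesis~A fails, then all power series embeddings of such
a field $\KF$ agree on which elements are constants and which have negative
support (cf.\ Theorem~\ref{rigid}). Hence if one of these embeddings is
truncation closed, all of them are. The tool is a pairing with values in
Laurent polynomials over the Artin--Schreier group $\KF/\wp(\KF)$, where
$\wp(x)=x^p-x$. An explicit counterexample results
(Example~\ref{explicit}): the relative algebraic closure in $\Fp((\Rat))$ of
\[
\Fp\Bigl(t,\ \sum_{q\text{ prime}}t^{-1/q}+\sum_{n\ge1}t^{n!}\Bigr).
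\]

The second obstruction applies when $\kf((G))$ is imperfect. If $G$ is not
cyclic, then a dense subfield with a truncation closed embedding has to
contain solutions of uncountably many systems of the form
$z_n=c_n+z_{n+1}^p$ $(n\in\Nat)$, with all $c_n$ taken from one countable
set. In Section~\ref{building} we build dense defectless subfields which
have too few such solutions. The two cases are put together in
Section~\ref{classification}.

\mn
A truncation closed embedding provides a $\kf$-algebra which is an additive
complement of the valuation ring. Conditions for the existence of such
complements were asked for in \cite{BKK}. In Section~\ref{complements} we
show that for countable $\kf$ and countable archimedean $G$, this weaker
requirement leads to the same list of pairs (cf.\ Corollary~\ref{archi}).

\mn
The closest precedent for Theorem~\ref{rigid} is due to Kedlaya and Poonen
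(\cite{KP}; Theorem 3.6). They showed that for perfect $\kf$ violating
Hypothesis~A, the automorphisms of the full field $\kf((\Rat))$ over $\kf$
only rescale the parameter. The idea of detecting constant terms by a
non-surjective additive polynomial occurs in their work, and it also
underlies Example 5.26 of \cite{FKK}. Here we need a statement for arbitrary
tame subfields, arbitrary value groups and varying residue field sections.
Dense subfields of Henselian fields of characteristic $0$, and rational
function fields whose valuation ring has no multiplicatively closed
complement, were constructed in \cite{Ku1}. The free families of
Section~\ref{building} are modelled on generic tuples in separably closed
fields, cf.\ \cite{De}.

\mn
One question remains open. We do not know the exact list of pairs for
$\kf$-algebra complements when $\kf$ and $G$ are arbitrary. For instance,
our results do not decide this for $\kf=\Fp$ when $G$ is $\mathbb{R}$ or
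the lexicographic product $\Zed\times\Zed$.

\section{Preliminaries}
\subsection{Valued fields}\label{valf}
For general valuation theory, see \cite{EP}. We write $v$ for the valuation,
$\vring$ for the valuation ring and $\videal$ for its maximal ideal. A
Henselian field is {\bf defectless} if the degree of each finite extension
is the product of its ramification index and its residue degree. Such a
field is algebraically maximal, and algebraically maximal fields are
Henselian.

A {\bf factor set} is a symmetric $2$-cocycle $f:G\times G\to\kf^\times$
with $f(0,\alpha)=f(-\alpha,\alpha)=1$. The field $\kf((G,f))$ consists of
the series $x=\sum c_\gamma t^\gamma$ with coefficients in $\kf$ and
well-ordered support, multiplied according to
$t^\alpha t^\beta=f(\alpha,\beta)t^{\alpha+\beta}$ and valued by
$v(x)=\min\supp x$. It is maximal. Hence it is Henselian and defectless, and
each of its pseudo Cauchy sequences has a limit in it. The {\bf monomials}
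are the elements $ct^\gamma$ with $c\in\kf^\times$; they generate the
subfield $\kf(G,f)$. We omit $f$ if $f=1$. We call $c_0$ the {\bf constant
term} of $x$, and $\lt(x):=c_{v(x)}t^{v(x)}$ the {\bf leading term} of
$x\ne0$. The {\bf truncations} of $x$ are the series
$x_{<\delta}:=\sum_{\gamma<\delta}c_\gamma t^\gamma$.

\begin{definition}
Let $\KF$ have residue field $\kf$ and value group $G$. A {\bf power series
embedding} of $\KF$ is a valuation preserving embedding
$\varphi:\KF\to\kf((G,f))$, for some factor set $f$, whose image contains
$\kf(G,f)$. It is {\bf truncation closed} if its image contains all
truncations of its elements. We set
\[
A_\varphi:=\{x\in\KF:\supp\varphi(x)\subseteq G^{<0}\},\qquad
\kf_\varphi:=\varphi^{-1}(\kf).
\]
\end{definition}

After renaming coefficients and exponents, we may and will assume that
$\varphi$ induces the identity on $\kf$ and on $G$. No sections are
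prescribed in this definition. To prescribe them is to give an inclusion of
valued fields $\kf(G,f)\subseteq\KF$ and to ask for an embedding {\bf over}
$\kf(G,f)$. The truncation closed embeddings over $\kf(G,f)$ are the ones
that correspond to towers of complements (\cite{FKK}; Corollary 3.16).

\begin{remark}
Nothing is gained by allowing a larger target field. A truncation closed
subfield $L$ of any $\kf'((G',f'))$ contains each term of each of its
elements. Choosing one monomial of $L$ for each value, compatibly with
inverses, we can therefore rewrite the elements of $L$ as series with
coefficients in $\kf'\cap L$ and exponents in $vL$. This is a truncation
closed embedding in the above sense.
\end{remark}

We will use Neumann's lemma \cite{N} in the following form. The series in
$\kf((G))[[X_1,\dots,X_s]]$ for which the union of the supports of all
coefficients is well-ordered form a ring. Substituting elements of
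$\videal$ for the $X_i$ yields summable families, and defines a ring
homomorphism to $\kf((G))$.

We also need two facts on a pseudo Cauchy sequence in a valued field $E$
without limit in $E$ (\cite{Kap}; Theorems 2 and 3). If it is of
transcendental type, then any limit $y$ in an extension field is
transcendental over $E$, and $E(y)/E$ is immediate. If it is of algebraic
type, then it has a limit in some algebraic extension of $E$.

\subsection{Subfields of power series fields}
From now on, except in Theorem~\ref{main} and Corollary~\ref{archi}, we
assume that $\kf$ has characteristic $p>0$ and that $G\neq\{0\}$. We set
\[
F:=\kf(G),\qquad \HF:=\kf((G)).
\]
Since the Frobenius acts termwise, $\kf((G,f))$ is perfect if and only if
$\kf$ is perfect and $G$ is $p$-divisible.

\begin{lemma}\label{dense}
If\/ $\KF$ is a dense subfield of\/ $\HF$ and $\HF/\KF$ is regular, then
$\KF$ is Henselian and defectless.
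\end{lemma}
\begin{proof}
As $\KF$ is relatively algebraically closed in a Henselian field, it is
Henselian. Let $L/\KF$ be finite. By regularity, $[L\HF:\HF]=[L:\KF]$.
Approximating coordinates with respect to a basis of $L/\KF$, and using that
$G$ is cofinal in $v(L\HF)$, we see that $L$ is dense in $L\HF$. So $L/\KF$
has the same ramification index and residue degree as $L\HF/\HF$, and $\HF$
is defectless.
\end{proof}

\begin{lemma}\label{disjoint}
Let $E\subseteq\HF$ and $F_0\subseteq E\cap F$ be subfields such that
$\lt(e)\in F_0$ for all $e\in E^\times$. Then $E$ and $F$ are linearly
disjoint over $F_0$.
\end{lemma}
\begin{proof}
The $F_0$-span of the monomials is a ring with quotient field $F$, and it
has an $F_0$-basis of monomials $m_i$. Suppose that $\sum e_im_i=0$ is a
non-trivial relation over $E$. Then $\sum\lt(e_i)m_i=0$, where the sum is
taken over those $i$ for which $v(e_im_i)$ is minimal. This is a non-trivial
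relation over $F_0$, a contradiction.
\end{proof}

Let $u_0,u_1,\dots$ have strictly increasing values, and let
$S\subseteq\Nat$ be infinite. The partial sums of $\sum_{i\in S}u_i$ form a
pseudo Cauchy sequence. We refer to its limits as the {\bf limits of}
$\sum_{i\in S}u_i$. They are the elements $y$ with
\begin{equation}\label{limit}
v\Bigl(y-\sum_{i\in S,\ i<j}u_i\Bigr)=v(u_j)\qquad\text{for all }j\in S.
\end{equation}

\begin{lemma}\label{few}
Let $F\subseteq L\subseteq\HF$, with $L/F$ of countable transcendence
degree, and let $u_0,u_1,\dots\in L$ have strictly increasing values. Then
$\sum_{i\in S}u_i$ has a limit in $L$ for only countably many infinite sets
$S\subseteq\Nat$.
\end{lemma}
\begin{proof}
Choose a countable subfield $E\subseteq L$ which is closed under $\lt$ and
contains the $u_i$ and a transcendence basis of $L/F$. Fix an extension of
$v$ to the algebraic closure $\tilde E$ of $E$. The sums belonging to two
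distinct sets have no common limit, as one sees from \eqref{limit} at the
first index where the sets differ. Since $\tilde E$ is countable, all but
countably many of the sums have no limit in $\tilde E$.

Consider such a sum. All extensions of $v$ from $E$ to $\tilde E$ are
conjugate, so it has no limit in any algebraic extension of $E$, and is
therefore of transcendental type. Suppose that it has a limit $y\in L$. Then
$E(y)/E$ is immediate and transcendental. In particular, the leading terms
of elements of $E(y)$ lie in $E\cap F$. By Lemma~\ref{disjoint}, $y$ is
transcendental over $EF$. But $L/EF$ is algebraic.
\end{proof}

\section{Uniqueness of truncation $\kf$-algebra complements}\label{unique}
In this section, $\kf$ is perfect and $G$ is $p$-divisible. Recall that
$\wp(x)=x^p-x$.

\begin{lemma}\label{AS}
Take $a,y\in\kf((G,f))$ with $\supp a\subseteq G^{<0}$.
\begin{enumerate}
\item $a=\wp(b)$ for some $b$ with $\supp b\subseteq G^{<0}$.
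\item The constant term of $a^{1/p^j}y$ is $0$ for all large enough $j$.
\item $y\in\wp\bigl(\kf((G,f))\bigr)$ if and only if the constant term of
$y$ lies in $\wp(\kf)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\alpha_j\in\supp a$ is given for infinitely many $j\in\Nat$.
Along a subsequence, the $\alpha_j$ are non-decreasing. Since they are
negative, the $\alpha_j/p^j$ are then strictly increasing.
\sn
1.\ \ By this observation, the family $(a^{1/p^j})_{j\ge1}$ is summable. Its
sum $b$ satisfies $b^p-b=a$.
\sn
2.\ \ Otherwise, for infinitely many $j$ there is $\alpha_j\in\supp a$ with
$-\alpha_j/p^j\in\supp y$. The observation yields a strictly decreasing
sequence in $\supp y$.
\sn
3.\ \ The negative part of $y$ lies in the image of $\wp$ by 1., and the
positive part does by Hensel's Lemma. Moreover, taking constant terms
commutes with $\wp$.
\end{proof}

\begin{proposition}\label{orth}
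Let $\varphi$ and $\psi$ be power series embeddings of\/ $\KF$ with
relatively algebraically closed images. Then $ay\in\wp(\KF)$ for all
$a\in A_\psi$ and $y\in A_\varphi$.
\end{proposition}
\begin{proof}
By the assumption on the images, $\KF$ is perfect, and Lemma~\ref{AS} has
the following consequences: $A_\psi=\wp(A_\psi)$, and $x\in\wp(\KF)$
whenever $\varphi(x)$ or $\psi(x)$ has constant term $0$.

Write $[x]$ for the class of $x$ in $V:=\KF/\wp(\KF)$, and note that
$[x^p]=[x]$. For $a\in A_\psi$ and $y\in A_\varphi$, set
\[
P(a,y):=\sum_{n\in\Zed}\,[a^{p^{-n}}y]\,T^n .
\]
Part 2 of Lemma~\ref{AS}, applied through $\psi$, shows that the coefficient
of $T^n$ vanishes for $n\gg0$. This coefficient is also equal to
$[ay^{p^n}]$. So the same assertion, applied through $\varphi$, shows that it
vanishes for $n\ll0$. Thus $P(a,y)$ is a Laurent polynomial with
coefficients in the group $V$.

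The map $P$ is additive in $a$, and $P(a^p,y)=T\,P(a,y)$. Hence
\[
P(\wp(a),y)=(T-1)\,P(a,y).
\]
As $A_\psi=\wp(A_\psi)$, each $P(a,y)$ is divisible by all powers of $T-1$.
Multiplying a non-zero Laurent polynomial by $T-1$ increases the difference
between its highest and lowest exponent by one. Therefore $P(a,y)=0$, and in
particular $[ay]=0$.
\end{proof}

\begin{remark}\label{k1}
If Hypothesis~A fails, then $\kf$ has a finite extension $\kf_1$ with
$\kf_1\ne\wp(\kf_1)$. Indeed, $\kf$ has a finite Galois extension of degree
divisible by $p$, and we can take the fixed field of a subgroup of order~$p$.

Suppose that $L\supseteq\kf(G,f)$ is relatively algebraically closed in
$\kf((G,f))$. Then $L$ is perfect, so $\kf((G,f))/L$ is regular. It follows
that $L\kf_1$ is relatively algebraically closed in
$\kf((G,f))\kf_1=\kf_1((G,f))$, and has degree $[\kf_1:\kf]$ over~$L$.
\end{remark}

\begin{thm}\label{rigid}
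Let $\kf$ be perfect and $G\ne\{0\}$ be $p$-divisible, and assume that
Hypothesis~A fails. Let $\KF$ be algebraically maximal, with residue field
$\kf$ and value group $G$. Then any two power series embeddings
$\varphi,\psi$ of\/ $\KF$, with possibly different factor sets, satisfy
\[
A_\varphi=A_\psi\quad\text{and}\quad\kf_\varphi=\kf_\psi .
\]
\end{thm}
\begin{proof}
The images are relatively algebraically closed, since the power series
fields are immediate extensions of them. We first assume that
$\kf\ne\wp(\kf)$.

Take $a\in A_\psi$. If $\supp\varphi(a)$ contained some $\gamma>0$, we could
choose $c\in\kf$ such that the constant term of $\varphi(a)\,ct^{-\gamma}$
is not in $\wp(\kf)$. As $\varphi^{-1}(ct^{-\gamma})\in A_\varphi$, this
contradicts Proposition~\ref{orth}. Hence,
\begin{equation}\label{nonpos}
A_\psi\subseteq A_\varphi+\kf_\varphi .
\end{equation}
Let $c\in\kf_\varphi$ and $c'\in\kf_\psi$ have the same residue, and suppose
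that $c\ne c'$. Choose $a\in A_\psi$ with $v(a)=-v(c'-c)/p$. Both $ac'$ and
$ac$ lie in $A_\varphi+\kf_\varphi$ by \eqref{nonpos}. But their difference
is non-zero and has positive value, which is impossible. So
$\kf_\varphi=\kf_\psi$.

For any $a\in A_\psi$ we now have
$\kf_\varphi a\subseteq A_\psi\subseteq\wp(\KF)$. The constant term $a_0$ of
$\varphi(a)$ thus satisfies $\kf a_0\subseteq\wp(\kf)$, which forces
$a_0=0$. With \eqref{nonpos} this gives $A_\psi\subseteq A_\varphi$, and
equality follows by symmetry.
\sn
In the general case, take $\kf_1$ as in Remark~\ref{k1}. Let $\KF_1$ be
obtained from $\KF$ by adjoining a root of a monic lift of the minimal
polynomial of a primitive element of $\kf_1/\kf$. By Hensel's Lemma,
$\varphi$ extends to an embedding $\varphi_1:\KF_1\to\kf_1((G,f))$, which
preserves the valuation because $\KF$ is Henselian. By Remark~\ref{k1} and
a comparison of degrees, its image is the relatively algebraically closed
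subfield $\varphi(\KF)\kf_1$. The same holds for $\psi$. The case already
treated used only that the images are relatively algebraically closed, so it
applies to $\varphi_1$ and $\psi_1$. Intersecting with $\KF$, we obtain the
assertion.
\end{proof}

\begin{corollary}\label{criterion}
Let $\kf$ and $G$ be as in Theorem~\ref{rigid}, and let $\KF$ be an
algebraically maximal field with
$\kf(G,f)\subseteq\KF\subseteq\kf((G,f))$. Then $\KF$ has a truncation
closed embedding if and only if it is itself truncation closed in
$\kf((G,f))$.
\end{corollary}
\begin{proof}
Let $\varphi$ be the inclusion and $\psi$ a truncation closed embedding.
Then $\KF=A_\psi\oplus\vring=A_\varphi\oplus\vring$. So $x_{<0}\in\KF$ for
all $x\in\KF$, and therefore
$x_{<\gamma}=t^\gamma(t^{-\gamma}x)_{<0}\in\KF$ for all $\gamma$. The
converse is clear.
\end{proof}

\begin{example}\label{explicit}
Let $\kf=\Fp$ and $G=\Rat$, and set
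\[
z:=\sum_{q\text{ prime}}t^{-1/q},\qquad w:=\sum_{n\ge1}t^{n!}.
\]
The Liouville series $w$ is transcendental over $\Fp(t)$. The series $z$ is
transcendental over $\Fp((t))$, because it has infinitely many images under
the automorphisms $t^\gamma\mapsto\chi(\gamma)t^\gamma$ of
$\overline{\Fp}((\Rat))$, where $\chi$ runs through the characters
$\Rat/\Zed\to\overline{\Fp}^{\,\times}$. Let $\KF$ be the relative algebraic
closure of $\Fp(t,z+w)$ in $\Fp((\Rat))$. It contains $\Fp(\Rat)$. A
relatively algebraically closed subfield of a tame field with the same
residue field is tame (\cite{Ku2}; Lemma 3.7), so $\KF$ is algebraically
maximal. As $\KF/\Fp(t)$ has transcendence degree $1$, the truncation
$(z+w)_{<0}=z$ is not in $\KF$. By Corollary~\ref{criterion}, $\KF$ has no
truncation closed embedding.
\end{example}

\section{Building dense defectless subfields}\label{building}
We return to an arbitrary field $\kf$ of characteristic $p$ and an arbitrary
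group $G\ne\{0\}$. Our aim is to generate a dense subfield of $\HF$ by
elements which are as independent as possible, while keeping $\HF$ separable
over it. For $p$-bases and differentials, see \cite{M}, \S26. Recall that a
field extension is separable if and only if a $p$-basis of the smaller field
remains $p$-independent in the larger one, and that a $p$-basis remains a
$p$-basis in a separable algebraic extension.

\subsection{Free families}
Let $B$ consist of a $p$-basis of $\kf$ together with monomials $t^\gamma$,
where the $\gamma$ are positive representatives of an $\Fp$-basis of $G/pG$.
Let $B_n$ be the set of products $\prod_{b\in B}b^{e_b}$ with
$0\le e_b<p^n$ and almost all $e_b=0$. Then $B_n$ is a basis of the group
ring $\kf[G]$ over its subring of $p^n$-th powers, and $B$ is a $p$-basis of
$F$. By Lemma~\ref{disjoint}, $\HF^p$ and $F$ are linearly disjoint over
$F^p$. So $B$ is $p$-independent in $\HF$. It is empty if and only if $\HF$
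is perfect.

For $b\in B$, let $D_b$ be the derivation of $F$ with $D_bb=b$ which kills
the other elements of $B$. It maps each $\kf t^\gamma$ into itself, and thus
extends termwise to a derivation of $\HF$ which commutes with infinite sums.
Each element of $F$ is killed by almost all $D_b$.

Suppose that $B$ is finite. Decomposing a series term by term, we see that
each $x\in\HF$ has a unique representation
\[
x=\sum_{\mu\in B_n}\mu\,x_\mu^{p^n},\qquad\text{and}\qquad
v(x)=\min_\mu v\bigl(\mu\,x_\mu^{p^n}\bigr).
\]
We set $C_n(x):=(x_\mu)_{\mu\in B_n}$. The map $C_n:\HF\to\HF^{B_n}$ is an
additive homeomorphism. The tuple $C_{n+1}(x)$ is obtained by applying $C_1$
to the entries of $C_n(x)$. For $a\in F^\times$, the tuple $C_n(ax)$ is the
image of $C_n(x)$ under an invertible matrix over $F$.

\begin{definition}
Let $F\subseteq E\subseteq\HF$, and let $(g_i)_{i\in I}$ be a family in
$\HF$.
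\sn
a) \ If $B$ is finite, the family is {\bf free over $E$} if for each $n$,
the entries of all $C_n(g_i)$, $i\in I$, are algebraically independent over
$E$. We write $E\gen{g_i:i\in I}$ for the field generated over $E$ by these
entries, for all $n$.
\sn
b) \ If $B$ is infinite, the family is {\bf free over $E$} if the $dg_i$
are linearly independent in the $\HF$-vector space $\Omega_{\HF/E}$ of
differentials. We set $E\gen{g_i:i\in I}:=E(g_i:i\in I)$.
\end{definition}

In both cases, a family which is free over $F$ is algebraically independent
over $F$. In case b), this holds because $\HF/F$ is separable (\cite{M};
Theorem 26.8).

\begin{remark}\label{count}
Let $y_i$, $i\in I$, be finite tuples whose entries, taken together, are
algebraically independent over a field $E$. Let $T$ be a set of at most
$\kappa$ elements of an extension field, $\kappa$ infinite. Then at most
$\kappa$ of the tuples $y_i$ are algebraically dependent over $E(T)$. Indeed,
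each dependence involves a finite set $T_0\subseteq T$, and a count of
transcendence degrees shows that at most $|T_0|$ of the tuples are dependent
over $E(T_0)$.
\end{remark}

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $(g_i)_{i\in I}$ is free over $F$ and $J\subseteq I$, then
$(g_i)_{i\notin J}$ is free over $F\gen{g_j:j\in J}$.
\item A well-ordered family $(g_\alpha)$ is free over $F$ if each $g_\alpha$
is free over $F\gen{g_\beta:\beta<\alpha}$.
\item If $(g_i)_{i\in I}$ is free over $F$ and $E/F$ is generated by at most
$\kappa$ elements, $\kappa$ infinite, then $g_i$ is free over $E$ for all
but at most $\kappa$ indices $i$.
\item If $g$ is free over $E\supseteq F\gen{y}$ and $a\in F^\times$, then
$y+ag$ is free over $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For infinite $B$ this is linear algebra, since $\Omega_{\HF/F(T)}$ is the
quotient of $\Omega_{\HF/F}$ by the span of the $dy$, $y\in T$. Let $B$ be
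finite. Then 2.\ is clear, 3.\ follows from Remark~\ref{count} applied for
each $n$, and 4.\ follows from the properties of $C_n$ listed above. For 1.,
take $m\ge n$. The entries of the $C_n(g_i)$, $i\notin J$, are non-zero
$F$-linear forms in the $p^{m-n}$-th powers of pairwise disjoint sets of
entries of the $C_m(g_i)$. Hence they are algebraically independent over
$F(C_m(g_j):j\in J)$. These fields increase with $m$, and their union is
$F\gen{g_j:j\in J}$.
\end{proof}

\subsection{Existence of dense free families}
Set $\theta:=|\HF|=|\videal|$, where $\videal$ is the valuation ideal of
$\HF$. Note that $\theta\ge2^{\aleph_0}$.

\begin{lemma}\label{infB}
If $B$ is infinite, then $\HF$ contains a family of cardinality $\theta$
which is free over $F$.
\end{lemma}
\begin{proof}
Take distinct $b_0,b_1,\dots\in B$. As $pG$ is cofinal in $G$, there are
monomials $w_n=b_nt^{p\gamma_n}$ with increasing values. For
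$0\ne x\in\videal$, set
\[
\varepsilon_x:=\sum_{n\in\Nat}w_nx^{pn},\qquad\text{so that}\qquad
D_{b_n}\varepsilon_x=w_nx^{pn}.
\]
The map $y\mapsto(w_n^{-1}D_{b_n}y)_{n\in\Nat}$ is an $F$-derivation from
$\HF$ to the space of sequences in $\HF$ modulo those which are eventually
zero. It sends $\varepsilon_x$ to the class of $(x^{pn})_{n\in\Nat}$. By the
Vandermonde determinant, these classes are linearly independent over $\HF$.
Hence so are the $d\varepsilon_x$.
\end{proof}

For finite $B$ we need the following version of Strassmann's theorem.

\begin{lemma}\label{zeros}
Let $0\ne h=\sum c_jX^j\in\HF[[X]]$ be such that $\bigcup_j\supp c_j$ is
well-ordered. Then $h$ has only finitely many zeros in $\videal$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the least value of a coefficient, and $N(h)$ the least index
$j$ with $v(c_j)=\gamma$. If $N(h)=0$, then $v(h(x))=\gamma$ for all
$x\in\videal$. If $h(x_0)=0$ with $x_0\in\videal$, then $h=(X-x_0)h'$, where
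$h'$ has the coefficients $c'_j=\sum_{i>j}c_ix_0^{i-j-1}$. The series $h'$
again satisfies the hypothesis, and $v(c'_j-c_{j+1})>\gamma$. So
$N(h')=N(h)-1$. By induction, $h$ has at most $N(h)$ zeros in $\videal$.
\end{proof}

\begin{lemma}\label{finB}
If $B$ is finite (possibly empty), then $\HF$ contains a family of
cardinality $\theta$ which is free over $F$.
\end{lemma}
\begin{proof}
Let $R:=\Fp[B]$, a polynomial ring, and let $L$ be its quotient field. For
each $n$, every $h\in R[[X]]$ can be written uniquely as
\[
h=\sum_{\mu\in B_n,\ 0\le l<p^n}\mu X^l\,h_{\mu,l}^{p^n}
\qquad\text{with }h_{\mu,l}\in R[[X]].
\]
We denote the tuple $(h_{\mu,l})$ by $h^{[n]}$. The map $h\mapsto h^{[n]}$ is
a homeomorphism from $R[[X]]$ onto a finite power of $R[[X]]$, for the
$X$-adic topology. Since non-empty open subsets of $R[[X]]$ are infinite,
the zero set of a non-zero polynomial in this power is closed and nowhere
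dense. By Baire's theorem, given a countable subfield of $L((X))$, there is
$h$ such that each tuple $h^{[n]}$ is algebraically independent over it. By
recursion we obtain series $h_r\in R[[X]]$, $r<\omega_1$, such that
\begin{equation}\label{generic}
\begin{gathered}
\text{for each $n$, the entries of all $h_r^{[n]}$, $r<\omega_1$,}\\
\text{are algebraically independent over $L(X)$.}
\end{gathered}
\end{equation}

The supports of the elements of $R$ lie in the monoid generated by the
finitely many values $v(b)\ge0$, which is well-ordered. So we can evaluate
$h\in R[[X]]$ at any $x\in\videal$, and
\[
C_n(h(x))=\sum_{\mu,l}h_{\mu,l}(x)\,C_n(\mu x^l).
\]
The entry with index $\nu$ is $h_{\nu,0}(x)$ plus a linear combination of
the $h_{\mu,l}(x)$, $l\ge1$, with coefficients in $F\gen{x}$. Consequently:
\begin{itemize}
\item[$(*)$] if $E\supseteq F\gen{x}$ and each tuple $h^{[n]}(x)$ is
algebraically independent over $E$, then $h(x)$ is free over $E$; the same
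holds for families of elements $x$.
\end{itemize}
There are three cases.

\mn
{\bf Case 1: $\theta>|F|+\aleph_1$.} By part 2 of Lemma~\ref{basic}, it
suffices to find an element which is free over a given field $E\supseteq F$
with $|E|<\theta$. As $\HF\otimes_LL[[X]]\to\HF[[X]]$ is injective, the
series in \eqref{generic} are algebraically independent over $\HF$, for each
$n$. By Lemma~\ref{zeros}, every non-zero polynomial over $E$ in these
series has finitely many zeros in $\videal$. There are only
$|E|+\aleph_1<\theta$ such polynomials. So there is $x\in\videal$ such that
for each $n$, the entries of all $h_r^{[n]}(x)$ are algebraically
independent over $E$. The extension $E\gen{x}/E$ is countably generated. By
Remark~\ref{count}, there is $r<\omega_1$ such that each $h_r^{[n]}(x)$ is
algebraically independent over $E\gen{x}$. By $(*)$, $h_r(x)$ is free
over~$E$.

\mn
{\bf Case 2: $\theta=|F|$.} The field $F$ is uncountable and is generated by
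the monomials of positive value. So there are $\theta$ such monomials $x_i$
which are algebraically independent over $L$. We show that the family
$(h_0(x_i))$ is free over $F$. It suffices to consider finitely many of
them, say $x_1,\dots,x_s$. Let
\[
\sigma:R[[X_1,\dots,X_s]]\longrightarrow\HF,\qquad X_i\mapsto x_i .
\]
Write a series as a formal $\Fp$-linear combination of power products of $B$
and the $X_i$, and group these according to the value of their image. By
Neumann's lemma, each group is finite. Since $B$ and the $x_i$ together are
algebraically independent over $\Fp$, each non-empty group is mapped to a
non-zero monomial. Thus $\sigma$ is injective, and all leading terms of
elements of its image lie in $F_0:=L(x_1,\dots,x_s)$. By
Lemma~\ref{disjoint}, the quotient field of the image is linearly disjoint
from $F$ over $F_0$.

The tensor product over $L$ of the rings $L[[X_i]]$ embeds in
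$L[[X_1,\dots,X_s]]$. Hence by \eqref{generic}, the entries of
$h_0^{[n]}(X_1),\dots,h_0^{[n]}(X_s)$ are algebraically independent over
$L(X_1,\dots,X_s)$. Their images are then algebraically independent over
$F_0$, and so over $F$. As $F\gen{x_i}=F$, we conclude by $(*)$.

\mn
{\bf Case 3: $\theta=\aleph_1$ and $F$ is countable.} Since $G$ is
countable, $\HF$ is completely metrizable. It has no isolated points, and
the maps $C_n$ are homeomorphisms. As above, Baire's theorem yields an
element which is free over any given countable field $E\supseteq F$. We
conclude by part 2 of Lemma~\ref{basic}.
\end{proof}

\begin{proposition}\label{densefree}
There is a family which is free over $F$ and dense in $\HF$.
\end{proposition}
\begin{proof}
Take a free family $(\varepsilon_i)_{i<\theta}$ from Lemma~\ref{infB} or
\ref{finB}, and enumerate $\HF\times G$ as
$(y_\alpha,\gamma_\alpha)_{\alpha<\theta}$. Suppose that the $g_\beta$,
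$\beta<\alpha$, have been chosen. The field
$E:=F\gen{y_\alpha,\,g_\beta:\beta<\alpha}$ is generated over $F$ by at most
$|\alpha|+\aleph_0<\theta$ elements. By part 3 of Lemma~\ref{basic}, some
$\varepsilon_i$ is free over $E$. Set
$g_\alpha:=y_\alpha+t^\delta\varepsilon_i$, with $\delta$ so large that
$v(g_\alpha-y_\alpha)>\gamma_\alpha$. The resulting family is dense, and it
is free by parts 4 and 2 of the same lemma.
\end{proof}

\subsection{The field generated by a free family}
Let $(g_i)_{i\in I}$ be free over $F$. For $J\subseteq I$, set
$F_J:=F\gen{g_j:j\in J}$, and let $\KF_J$ be the relative algebraic closure
of $F_J$ in $\HF$.

\begin{lemma}\label{regular}
The extension $\KF_J/F_J$ is separable and $\HF/\KF_J$ is regular. If
$(g_j)_{j\in J}$ is dense in $\HF$, then $\KF_J$ is Henselian and
defectless.
\end{lemma}
\begin{proof}
Set $B^J:=B$ if $B$ is finite, and $B^J:=B\cup\{g_j:j\in J\}$ otherwise. In
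both cases, $F_J=F_J^p(B^J)$. Moreover, $B^J$ is $p$-independent in $\HF$;
in the second case, freeness says precisely that the $g_j$ are
$p$-independent over $F\HF^p=\HF^p(B)$. So $B^J$ is a $p$-basis of $F_J$ and
$\HF/F_J$ is separable. Then $\KF_J/F_J$ is separable algebraic, $B^J$ is a
$p$-basis of $\KF_J$, and $\HF/\KF_J$ is separable, hence regular. The last
assertion follows from Lemma~\ref{dense}.
\end{proof}

\begin{lemma}\label{closed}
Assume that $\HF$ is imperfect. If $z_0,z_1,\dots\in\KF_I$ satisfy
$z_n-z_{n+1}^p\in\KF_J$ for all $n$, then $z_0\in\KF_J$.
\end{lemma}
\begin{proof}
By Lemma~\ref{regular}, $z_0$ is separable algebraic over $\KF_J(Y)$ for a
finite set $Y$ of the following form. If $B$ is infinite, $Y$ consists of
finitely many $g_i$, $i\notin J$. If $B$ is finite, $Y$ consists of the
entries of finitely many $C_m(g_i)$, $i\notin J$, for one $m$. In both
cases, $Y$ is algebraically independent over $\KF_J$. Set
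$E:=\KF_J(Y,z_0)$.
\sn
Claim: $E\cap\HF^p=E^p$.
\sn
If $B$ is infinite, then $B^J\cup Y$ is a $p$-basis of $E$ which is
$p$-independent in $\HF$. So $\HF/E$ is separable, and the claim follows.

Let $B$ be finite. It is not empty, so we can fix $b\in B$ and set $D:=D_b$.
Since $\KF_J=\KF_J^p(B)$, we have $D\KF_J\subseteq\KF_J$. Denoting by
$e_\mu$ the exponent of $b$ in $\mu$, we have for $y\in Y$:
\[
y=\sum_{\mu\in B_1}\mu\,y_\mu^p,\qquad
Dy=\sum_{\mu\in B_1}e_\mu\,\mu\,y_\mu^p .
\]
These are linearly independent linear forms in the $y_\mu^p$, because
$e_1=0$ and $e_b=1$. The $y_\mu$, $y\in Y$, are the entries of the tuples
$C_{m+1}(g_i)$. They are algebraically independent over $\KF_J$ by part 1 of
Lemma~\ref{basic}. Hence the $Dy$, $y\in Y$, are algebraically independent
over $\KF_J(Y)$, and so over $E$.

As $E/\KF_J(Y)$ is separable algebraic, the partial derivatives
$\partial_y$ of $\KF_J(Y)$ extend to derivations of $E$, which span the
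$\KF_J$-derivations of $E$. Likewise, there is a derivation $D_0$ of $E$
which agrees with $D$ on $\KF_J$ and kills $Y$. By uniqueness of these
extensions,
\[
Dx=D_0x+\sum_{y\in Y}(\partial_yx)\,Dy\qquad\text{for all }x\in E.
\]
If $x\in E\cap\HF^p$, then $Dx=0$, and so all $\partial_yx$ vanish. Thus
$x\in\KF_JE^p=\sum_{\mu\in B_1}\mu E^p$. Since $B_1$ is linearly independent
over $\HF^p$, we obtain $x\in E^p$. This proves the claim.
\sn
By the claim and induction, all $z_n$ lie in $E$. We have
$\KF_J(z_n)=\KF_J(z_{n+1}^p)$. If $z_0$ were transcendental over $\KF_J$,
these fields would form a strictly increasing chain in the finitely
generated extension $E/\KF_J$, which is impossible. So $z_0$ is algebraic
over $\KF_J$, and therefore lies in it.
\end{proof}

\begin{proposition}\label{obstruction}
Assume that $\HF$ is imperfect. Take a countable set $N\subseteq\KF_I$, and
$a_0,a_1,\dots\in\KF_I$ such that the values $p^iv(a_i)$ are strictly
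increasing. Then for all but countably many infinite sets $S\subseteq\Nat$,
there is no sequence $z_0,z_1,\dots$ in $\KF_I$ such that
\[
z_0\text{ is a limit of }\sum_{i\in S}a_i^{p^i}\qquad\text{and}\qquad
z_n-z_{n+1}^p\in N\ \text{ for all }n.
\]
\end{proposition}
\begin{proof}
There is a countable $J\subseteq I$ such that $\KF_J$ contains $N$ and all
$a_i$. For any sequence as in the statement, $z_0\in\KF_J$ by
Lemma~\ref{closed}. As $\KF_J/F$ has countable transcendence degree,
Lemma~\ref{few} applies.
\end{proof}

\section{Fields without truncation closed embeddings}\label{classification}
\subsection{The perfect case}
\begin{proposition}\label{perfect}
Assume that $\HF$ is perfect and that Hypothesis~A fails. Then $\HF$ has a
dense Henselian defectless subfield $\KF\supseteq F$ without truncation
closed embeddings.
\end{proposition}
\begin{proof}
Fix $\delta>0$ in $G$. By Lemma~\ref{few}, applied to the relative algebraic
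closure of $F$, some series $z=\sum_{i\in S}t^{-\delta/p^i}$ is
transcendental over $F$. Take a dense free family $(g_i)_{i\in I}$. Here
$B$ is empty, so each $\KF_J$ is algebraic over $F(g_j:j\in J)$.

There is a cofinite set $J\subseteq I$ with $z\notin\KF_J$. Indeed, if
$z\in\KF_I$, then $z$ is algebraic over $F(g_i:i\in I_0)$ for a finite set
$I_0$, and by the algebraic independence of the $g_i$ we can take
$J=I\setminus I_0$. As $\HF$ has no isolated points, $(g_j)_{j\in J}$ is
still dense. By Lemma~\ref{regular}, $\KF:=\KF_J$ is Henselian and
defectless. It contains some $x$ with $v(x-z)\ge0$, but it does not contain
$x_{<0}=z$. The assertion follows from Corollary~\ref{criterion}.
\end{proof}

\subsection{The imperfect case}
\begin{proposition}\label{imperfect}
Assume that $\HF$ is imperfect and that $G$ is not cyclic. If
$(g_i)_{i\in I}$ is free over $F$ and dense in $\HF$, then $\KF_I$ has no
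truncation closed embedding.
\end{proposition}
\begin{proof}
There are $\delta_0,\delta_1,\dots\in G$ and $\beta\ge0$ in $G$ such that
\[
\delta_0<p\delta_1<p^2\delta_2<\dots<\beta .
\]
Indeed, if $G$ is not archimedean, we take all $\delta_i$ equal to a
positive element whose multiples are bounded. If $G$ is archimedean, then
all $p^iG$ are dense in $\mathbb{R}$, and we can take $\beta=0$. For each
$n$, the values $p^{i-n}\delta_i$, $i\ge n$, are then also strictly
increasing and smaller than $\beta$.

Suppose that $\varphi:\KF_I\to\kf((G,f))$ is a truncation closed embedding,
and set $a_i:=\varphi^{-1}(t^{\delta_i})$. Take any infinite set
$S\subseteq\Nat$. For each $n$, the sum $\sum_{i\in S,\,i\ge n}a_i^{p^{i-n}}$
has a limit in $\HF$. Adding an element of value $\ge\beta$ to a limit gives
another limit. So by density, there is a limit $y_n\in\KF_I$. Consider the
series
\[
s_n:=\sum_{i\in S,\ i\ge n}\bigl(t^{\delta_i}\bigr)^{p^{i-n}}\in\kf((G,f)).
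\]
The value of $\varphi(y_n)-s_n$ exceeds every element of $\supp s_n$. Hence
$s_n$ is either $\varphi(y_n)$ or one of its truncations, and we can set
$z_n:=\varphi^{-1}(s_n)$. Then $z_0$ is a limit of
$\sum_{i\in S}a_i^{p^i}$, and $z_n-z_{n+1}^p\in\{0,a_n\}$ for all $n$. As
$S$ was arbitrary, this contradicts Proposition~\ref{obstruction} with
$N=\{0,a_0,a_1,\dots\}$.
\end{proof}

\subsection{The classification}
We can now prove the main theorem.

\begin{thm}\label{main}
For any field $\kf$ and any ordered Abelian group $G$, the following are
equivalent:
\begin{enumerate}
\item $G$ is cyclic, or $(\kf,G)$ satisfies Hypothesis~A;
\item for every factor set $f$, every algebraically maximal immediate
extension of\/ $\kf(G,f)$ has a truncation closed embedding in $\kf((G,f))$
over $\kf(G,f)$, or equivalently, a tower of complements compatible with the
sections;
\item every Henselian defectless field which contains $\kf(G)$ and is a
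dense subfield of\/ $\kf((G))$ has a truncation closed embedding, for some
choice of sections and factor set.
\end{enumerate}
\end{thm}
\begin{proof}
$1\Rightarrow2$.\ \ Under Hypothesis~A, this is the existence theorem of
\cite{FKK} (Theorems 5.25 and 5.29, together with Corollary 3.16). The case
$G=\{0\}$ is trivial. If $G=\Zed$, then $\kf(G,f)$ is dense in each of its
immediate extensions, which therefore embeds in the completion
$\kf((G,f))$. All truncations are finite sums, so the image is truncation
closed.
\sn
$2\Rightarrow3$.\ \ Henselian defectless fields are algebraically maximal.
\sn
$3\Rightarrow1$.\ \ Suppose that 1.\ fails. Then $\kf$ has positive
characteristic and $G\ne\{0\}$. If $\kf((G))$ is perfect,
Proposition~\ref{perfect} provides a counterexample to 3. Otherwise, one is
provided by Proposition~\ref{densefree}, Lemma~\ref{regular} and
Proposition~\ref{imperfect}.
\end{proof}

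\section{Fields without $\kf$-algebra complements}\label{complements}
By a {\bf ring complement} in $\KF$ we mean an additive subgroup $A$ with
$\KF=A\oplus\vring$ and $A\cdot A\subseteq A$. It is a {\bf $\kf$-algebra
complement} if it is also a vector space over the image of some residue
field section. If $\varphi$ is a truncation closed embedding, then
$A_\varphi$ is a $\kf$-algebra complement. For many pairs $(\kf,G)$, the
counterexamples in Theorem~\ref{main} can be chosen without any such
complement.

\begin{proposition}\label{noring}
Assume that $\HF$ is imperfect, and that $G^{>0}$ has no least element but
has a countable coinitial subset. If $(g_i)_{i\in I}$ is free over $F$ and
dense in $\HF$, then $\KF_I$ has no ring complement.
\end{proposition}
\begin{proof}
Since $G^{>0}$ has no least element, for each $\gamma>0$ there is $\delta>0$
with $2\delta\le\gamma$. So we can choose $\delta_i<0$ such that the
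$p^i\delta_i$ are strictly increasing and cofinal in $G^{<0}$. Suppose that
$A$ is a ring complement, and take $a_i\in A$ with $v(a_i)=\delta_i$.

Let $S\subseteq\Nat$ be infinite. For each $n$, the values
$p^{i-n}\delta_i$, $i\in S$, $i\ge n$, are cofinal in $G^{<0}$. Hence the
limits of $\sum_{i\in S,\,i\ge n}a_i^{p^{i-n}}$ in the dense subfield
$\KF_I$ form a coset of $\vring$. Exactly one of them, say $z_n$, lies in
$A$. By this uniqueness, $z_n=a_n+z_{n+1}^p$ if $n\in S$, and
$z_n=z_{n+1}^p$ otherwise. As $S$ was arbitrary, this contradicts
Proposition~\ref{obstruction}.
\end{proof}

In the perfect case, Theorem~\ref{rigid} is not available for arbitrary
complements, since its proof uses well-ordered supports on both sides. We
diagonalize instead.

\begin{proposition}\label{noalg}
Assume that $\kf$ and $G$ are countable, that $\HF$ is perfect, and that
Hypothesis~A fails. Then $\HF$ has a dense Henselian defectless subfield
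$\KF\supseteq F$ without $\kf$-algebra complements. If\/
$\kf\ne\wp(\kf)$, then $\KF$ can be chosen without ring complements.
\end{proposition}
\begin{proof}
Take $\kf_1$ as in Remark~\ref{k1}, with $\kf_1=\kf$ if $\kf\ne\wp(\kf)$,
and set $\HF_1:=\kf_1((G))$. Call a countable set $U\subseteq\HF_1$ a {\it
test set} if every monomial of $\HF_1$ of negative value is the leading term
of an element of $U$. For such a set, consider the group
\[
W(U):=\{w\in\HF:\ Uw\subseteq\wp(\HF_1)\}.
\]
If $w\ne0$ has positive value, then there is $u\in U$ such that $uw$ has
value $0$ and residue outside $\wp(\kf_1)$; so $w\notin W(U)$. As $\kf$ is
countable, it follows that each coset of $\vring$ in $\HF$ contains only
countably many elements of $W(U)$.

Set $\mathfrak c:=2^{\aleph_0}$. The field $\HF$, the group $\HF/\vring$,
and each ball $\{x:v(x-y)>\gamma\}$ have cardinality $\mathfrak c$.
Enumerate the test sets as $(U_\alpha)_{\alpha<\mathfrak c}$ and the balls
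as $(V_\alpha)_{\alpha<\mathfrak c}$. We construct increasing chains of
subfields $E_\alpha$ and subsets $Z_\alpha$ of $\HF$, of cardinality at most
$|\alpha|+\aleph_0$, such that each element of $Z_\alpha$ is transcendental
over $E_\alpha$. We start with $E_0=F$ and $Z_0=\emptyset$, and take unions
at limit ordinals.

At step $\alpha$, choose a coset $Q_\alpha$ of $\vring$ which contains no
element algebraic over $E_\alpha$, and set
$Z_{\alpha+1}:=Z_\alpha\cup(Q_\alpha\cap W(U_\alpha))$. Then choose
$x_\alpha\in Q_\alpha$ and $x'_\alpha\in V_\alpha$ algebraically independent
over $E_\alpha(Z_{\alpha+1})$, and set
$E_{\alpha+1}:=E_\alpha(x_\alpha,x'_\alpha)$. These choices are possible by
cardinality, and each element of $Z_{\alpha+1}$ is transcendental over
$E_{\alpha+1}$.

Let $\KF$ be the relative algebraic closure of $\bigcup E_\alpha$ in $\HF$.
It is dense and perfect, hence Henselian and defectless by
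Lemma~\ref{dense}. It is disjoint from every $Z_\alpha$. By
Remark~\ref{k1}, $\KF_1:=\KF\kf_1$ is relatively algebraically closed in
$\HF_1$.
\sn
Suppose that $A$ is a complement in $\KF$ of the kind to be excluded. Then
$A$ is contained in a ring complement $A_1$ in $\KF_1$. This is clear if
$\kf_1=\kf$. Otherwise, $A$ is a vector space over the image $\kf'$ of a
residue field section. By Hensel's Lemma, this section extends to one for
$\KF_1$, with image $\kf'_1$. A basis $e_1,\dots,e_d$ of $\kf'_1/\kf'$ is a
basis of $\KF_1/\KF$ with $v(\sum y_je_j)=\min v(y_j)$ for $y_j\in\KF$. So
we can take $A_1:=\sum Ae_j$.

We show that $A_1\subseteq\wp(\KF_1)$. Let $a\in A_1$ have constant term
$a_0$. By Lemma~\ref{AS}, $a-a_0=\wp(b)$ for some $b\in\KF_1$. Write
$b=b'+b''$ with $b'\in A_1$ and $v(b'')\ge0$. Then
$a-\wp(b')=a_0+\wp(b'')$ lies in $A_1$ and has value $\ge0$. Hence
$a=\wp(b')$.

Being a complement, $A_1$ contains a test set $U_\alpha$. Since
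$U_\alpha A\subseteq A_1\subseteq\wp(\HF_1)$, we have
$A\subseteq W(U_\alpha)$. The element of $A$ which is congruent to
$x_\alpha$ modulo $\vring$ therefore lies in $\KF\cap Z_{\alpha+1}$, a
contradiction.
\end{proof}

\begin{remark}
An immediate extension of tame fields is elementary (\cite{Ku2}; Theorem
1.4). So the fields of Propositions~\ref{perfect} and~\ref{noalg} are
elementary substructures of the valued field $\kf((G))$. In particular,
$\Fp((\Rat))$ has a dense elementary substructure containing $\Fp(\Rat)$
which has no ring complement.
\end{remark}

Propositions~\ref{noring} and~\ref{noalg}, together with
Theorem~\ref{main}, give:

\begin{corollary}\label{archi}
Let $\kf$ be a countable field, and let $G$ be a countable ordered Abelian
group which is archimedean or has no least positive element. Then every
algebraically maximal field between $\kf(G)$ and $\kf((G))$ has a
$\kf$-algebra complement if and only if $G$ is cyclic or $(\kf,G)$
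satisfies Hypothesis~A.
\end{corollary}

\begin{thebibliography}{FKK}
\bibitem[BKK]{BKK} D.~Biljakovic, M.~Kochetov, S.~Kuhlmann, {\it Primes and
irreducibles in truncation integer parts of real closed fields}, in: Logic
in Tehran, Lect. Notes Log. {\bf 26} (2006), 42--64.

\bibitem[De]{De} F.~Delon, {\it Id\'eaux et types sur les corps
s\'eparablement clos}, M\'em. Soc. Math. France (N.S.) {\bf 33} (1988).

\bibitem[D]{D} L.~van den Dries, {\it Truncation structures},
arXiv:2512.22640.

\bibitem[EP]{EP} A.~J.~Engler, A.~Prestel, {\it Valued fields}, Springer,
Berlin, 2005.

\bibitem[F]{F} A.~Fornasiero, {\it Embedding Henselian fields into power
series}, J. Algebra {\bf 304} (2006), 112--156.

\bibitem[FKK]{FKK} A.~Fornasiero, F.-V.~Kuhlmann, S.~Kuhlmann, {\it Towers
of complements to valuation rings and truncation closed embeddings of valued
fields}, J. Algebra {\bf 323} (2010), 574--600. Numbering as in
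arXiv:1305.6304.

\bibitem[Ka]{Kap} I.~Kaplansky, {\it Maximal fields with valuations}, Duke
Math. J. {\bf 9} (1942), 303--321.

\bibitem[KP]{KP} K.~S.~Kedlaya, B.~Poonen, {\it Orbits of automorphism
groups of fields}, J. Algebra {\bf 293} (2005), 167--184;
arXiv:math/0407473.

\bibitem[Ku1]{Ku1} F.-V.~Kuhlmann, {\it Dense subfields of henselian fields,
and integer parts}, in: Logic in Tehran, Lect. Notes Log. {\bf 26} (2006),
204--226; arXiv:1003.5681.

\bibitem[Ku2]{Ku2} F.-V.~Kuhlmann, {\it The algebra and model theory of tame
valued fields}, J. reine angew. Math. {\bf 719} (2016), 1--43.

\bibitem[M]{M} H.~Matsumura, {\it Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem[MR]{MR} M.-H.~Mourgues, J.-P.~Ressayre, {\it Every real closed
field has an integer part}, J. Symbolic Logic {\bf 58} (1993), 641--647.

\bibitem[N]{N} B.~H.~Neumann, {\it On ordered division rings}, Trans. Amer.
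Math. Soc. {\bf 66} (1949), 202--252.
\end{thebibliography}

\end{document}
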